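\documentclass[aps,pre,preprint,nofootinbib,tightenlines]{revtex4}
\usepackage{amsfonts,amsmath,amssymb}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cR}{\mathcal{R}}

\begin{document}

\title{On the Random Walk Model of Cranial Sutures\\
and the Accuracy of Box Counting}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The box counting method is analyzed at finite resolution for the Brownian
random walk model of human cranial sutures. The fitted exponent is shown to
obey an explicit exponential bound, valid for every diffusion constant.
By this bound, the twenty sagittal exponents that G\'orski and Skrzat
reported in support of the model reject it at the level $2\times10^{-6}$,
provided that the grid was placed independently of the curves.
The joint limit law of the fitted Renyi exponents $d_q$ is also derived for
all $q\ge0$, with the bias in closed form.
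The results are compared with earlier accuracy estimates.
\end{abstract}

\maketitle

\section{Introduction}

Fractal exponents are a common measure of the complexity of an irregular
curve. They are also used to choose between models of its growth, since
each model predicts its own dimension. Such a prediction concerns
infinitely small boxes, whereas an anatomical specimen offers only five or
six useful box sizes. To compare the two, one has to know what the
algorithm returns for the model at these sizes.

In this paper we study this question for cranial sutures. G\'orski and
Skrzat \cite{GS} measured forty sutures and found exponents near $1.5$,
with a roughly estimated accuracy of $\pm0.05$. They concluded that the
Brownian random walk is the basic mechanism of suture formation, and
attributed the scatter between skulls to additional mechanisms. Yu
\textit{et al.} \cite{Yu} had obtained the mean value $1.29$ for sagittal
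sutures. Later models are based on reaction and diffusion \cite{Miura} or
on a noise-driven centerline \cite{Naroda}.

The closest theoretical work is that of Hall and Wood \cite{HW}, who found
the asymptotic bias and variance of box counting estimators of the capacity
dimension for Gaussian curves (see also the review \cite{GSP}). The errors
at finite resolution were studied numerically in Ref.~\cite{GDMP}, and
recently by Koo and Ju \cite{KJ} in a mean-field approximation. To our
knowledge, neither a rigorous error bound for the fits used in practice nor
a limit law for the general Renyi exponents of a Brownian curve has been
given.

We provide both. First, we note that the mean box counts of a random walk
have a slope strictly below $3/2$, so that a measured value of $3/2$ is not
what the model predicts. Our main result, Theorem 2, bounds the fitted slope
of individual Brownian curves with explicit constants and no free
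parameters. Theorem 3 gives the bias and the fluctuations of all the Renyi
exponents. Finally, we apply the bound to the data of Ref.~\cite{GS}.

\section{The Data and the Model}

The samples of Ref.~\cite{GS} are about $100$~mm long, and the contours are
accurate to $0.1$--$0.5$~mm. We take the sample length as the unit. The
5-point fit uses the box sides $2^{-3},\dots,2^{-7}$. The 6-point fit adds
the side $2^{-8}$, about $0.4$~mm, which is comparable with the contour
error. We therefore use the 5-point values, listed in Table~\ref{tab:data}.
The twenty sagittal sutures come from different skulls and are treated as
independent.

\begin{table}
\caption{\label{tab:data} The 5-point exponents $d_0$ of the sagittal
sutures, from Table I of Ref.~\cite{GS}.}
\begin{ruledtabular}
\begin{tabular}{lcccccccccc}
suture & 03s & 04s & 06s & 10s & 14s & 16s & 17s & 18s & 19s & 20s\\
$d_0$ & 1.46 & 1.62 & 1.62 & 1.56 & 1.66 & 1.63 & 1.61 & 1.65 & 1.50 & 1.67\\
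\hline
suture & 22s & 23s & 24s & 25s & 27s & 28s & 30s & 01s & 21s & 26s\\
$d_0$ & 1.65 & 1.51 & 1.66 & 1.65 & 1.57 & 1.53 & 1.58 & 1.48 & 1.57 & 1.55\\
\end{tabular}
\end{ruledtabular}
\end{table}

The Brownian curve of dimension $3/2$ is the graph
\begin{equation}
\label{model}
y(x)=u+\sigma W(x),\qquad 0\le x\le1,
\end{equation}
where $W$ is the standard Brownian motion. The constant $\sigma>0$ is
unknown and may differ between skulls. It also absorbs any fixed aspect
ratio of the boxes. The offset $u$ gives the position of the curve relative
to the grid.

Throughout, $\xi$ is the absolute value of a standard normal variable and
\[
\mu_p=\E\,\xi^p=2^{p/2}\,\Gamma\big(\tfrac{p+1}{2}\big)/\sqrt\pi,
\qquad \mu_{p+2}=(p+1)\mu_p .
\]
We write $x^+=\max(x,0)$ and $\|X\|_p=(\E|X|^p)^{1/p}$. The range
$\cR=\max W-\min W$ over $[0,1]$ has the moments \cite{Feller}
\begin{equation}
\label{moments}
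\E\cR=2\mu_1=\sqrt{8/\pi},\qquad
\E\cR^j=4\mu_j\sum_{l\ge1}\frac{(-1)^{l-1}}{l^{j-1}}\le4\mu_j\quad(j\ge2).
\end{equation}
We put $\rho=\cR/\E\cR$.

\section{The Box Counting Algorithm}

In the $k$th division the plane is cut into boxes of side $2^{-k}$. Let
$N_k$ be the number of boxes met by the curve. Let $p_i$ be the length of
the set of those $x$ for which the curve lies in the $i$th box,
\textit{i.e.}, the fraction of the steps of the walk made in it. Define
\[
\ln Y_q(k)=\frac1{1-q}\ln\sum_ip_i^q,\qquad
\ln Y_1(k)=-\sum_ip_i\ln p_i,\qquad Y_0(k)=N_k .
\]
The least squares fit to the divisions $K,\dots,K+J$ returns
\begin{equation}
\label{fit}
\hat d_q=\sum_{i=0}^Jw_i\log_2Y_q(K+i),\qquad
w_i=\frac{i-J/2}{\sum_{j=0}^J(j-J/2)^2}.
\end{equation}
For the 5-point fit the weights are $(-2,-1,0,1,2)/10$.

As in the variation method \cite{Dubuc}, we count column by column. Let $C$
be the number of boxes met in a column and $R$ the range of the curve
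there, in units of the box side. Then
\begin{equation}
\label{CR}
\max(1,R)\le C\le R+2 .
\end{equation}
We write $r_k=\E R$. In these units a column of the model (\ref{model})
contains a copy of $s_kW$, and
\[
s_k=\sigma2^{k/2},\qquad r_k=2\mu_1s_k,\qquad r_{k+1}=\sqrt2\,r_k .
\]
The height at which the curve enters the column, taken modulo one, will be
called its phase $\phi$.

The mean counts can be treated for a much wider class of curves by means of
known inequalities.

\medskip
\noindent\textbf{Proposition 1.} \textit{Let $u$ be uniform on $[0,1]$ and
independent of $y-u$. Suppose that $y-u$ is either}

\textit{(i) a linearly interpolated walk with independent, identically
distributed steps of mean zero, with a whole number of steps in each column;
or}

\textit{(ii) $vx+U(x)$, where $U$ is a continuous centered Gaussian process
with stationary increments, $U(0)=0$, and $\E U(2x)^2\ge2\,\E U(x)^2$.}

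\noindent\textit{Then $\E N_k=2^k(1+r_k)$ and}
\begin{equation}
\label{barrier}
\log_2\frac{\E N_{k+1}}{\E N_k}\le1+\log_2\frac{1+\sqrt2\,r_k}{1+r_k}<\frac32 .
\end{equation}
\textit{The first inequality is an equality for the model (\ref{model}).}

\medskip
\noindent\textit{Proof.} A uniformly shifted interval of length $R$
contains on average $R$ integers, so $\E C=1+r_k$. It remains to show
$r_{k+1}\le\sqrt2\,r_k$, \textit{i.e.}, that doubling an interval
multiplies the mean range of $y$ by at least $\sqrt2$.

In case (i), let $S_n$ be the walk and $a_n=\E\max_{0\le j\le n}S_j$. Kac's
formula \cite{Kac} reads $a_n-a_{n-1}=\E S_n^+/n$, and Klass's inequality
\cite{Klass} reads $a_n\le(2-1/n)\E S_n^+$. Together they give
$a_n\ge\frac{2n-1}{2n-2}a_{n-1}$ for $n\ge2$, so $a_n/\sqrt n$ is
nondecreasing. The same holds for $-S_n$.

In case (ii) we use the Sudakov--Fernique inequality \cite{AT}: of two
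Gaussian processes with equal means, the one with larger mean square
increments has the larger mean maximum. Thus the mean range of $U(2x)+2vx$
is at least that of $\sqrt2\,U(x)+2vx$. The mean range of $\sqrt2\,U(x)+tx$
is even and convex in $t$, so it does not increase when $t=2v$ is replaced
by $t=\sqrt2\,v$. \hfill$\square$

\medskip
A least squares slope is a convex combination of the slopes between
neighboring points. Hence every fit to the mean counts gives less than
$3/2$. The deficit can be large. For $\sigma=0.1$ we have $r_3\approx0.45$,
and the 5-point fit with $K=3$ gives $1.24$.

\section{Accuracy of the 5-Point Fit}

The published exponents are fits to individual curves, and the coarsest
division has only eight columns. A test of the model therefore requires a
bound on the fluctuations that is not asymptotic.

\medskip
\noindent\textbf{Theorem 2.} \textit{In the model (\ref{model}), let $u$ be
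fixed or independent of $W$. For every $\sigma>0$ and $K\ge0$, the 5-point
fit satisfies}
\begin{equation}
\label{main}
\E\,2^{\lambda(\hat d_0-1.546)}\le1,\qquad\lambda=\tfrac{10}{3}\,2^K .
\end{equation}
\textit{If $r_K\le0.4$, the same holds when $u$ depends on the curve in any
way. The average $\bar d$ of the fits to $M$ independent curves of this
kind, each with its own $\sigma$ and $u$, obeys}
\begin{equation}
\label{tail}
\PP(\bar d\ge1.546+t)\le2^{-\lambda Mt},\qquad t\ge0 .
\end{equation}

\noindent\textit{Proof.} We bound the coarse counts from below and the fine
counts from above. The counts in different columns are dependent through
their phases, so all one-column estimates are made uniformly in $\phi$. In
these estimates we drop the index of $s_k$ and $r_k$.

\textit{(i) Confinement to $n$ rows.} Let $v(z)$ be the probability that
$z+sW$ stays in $(0,n)$ during unit time. The range of the curve is $R$, so
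$\int_0^nv\,dz=\E(n-R)^+$. For integer $n$, exactly $(n+1-C)^+$ blocks of
$n$ consecutive rows contain the curve. Hence
\[
\E(n+1-C)^+=\sum_{j=0}^{n-1}v(j+\phi).
\]
The survival probability solves the heat equation and decreases in time, so
$v$ is concave on $[0,n]$. It is also symmetric about $n/2$. The sum is
therefore concave in $\phi\in[0,1]$ and symmetric about $1/2$, and its
maximum is $T=\sum_jv(j+\frac12)$.

The trapezoid rule with the nodes $0,\frac12,\frac32,\dots,n-\frac12,n$
gives $\int v\ge T-\frac12v(\frac12)$. Since $v(\frac12)$ is the smallest
term of $T$, it is at most $T/n$. Thus
\begin{equation}
\label{rows}
\E(n+1-C)^+\le\Big(1+\frac1{2n-1}\Big)\E(n-R)^+ .
\end{equation}

\textit{(ii) The coarse counts.} Put $e_n=2/[n(n+1)(n+2)]$, the second
difference of $1/n$. Then $1/C=\sum_{n\ge1}e_n(n+1-C)^+$, and (\ref{rows})
yields
\[
\E\frac1C\le\E\,G(R),\qquad
G(x)=\sum_{n\ge1}e_n\Big(1+\frac1{2n-1}\Big)(n-x)^+ .
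\]
We claim that $G(x)\le1/(x+0.45)$ for $x\ge0$. The function $G$ is linear
between integers, and $\sum_{n>j}e_n=1/[(j+1)(j+2)]$. We have
$n/(2n-1)\le2/3$ for $n\ge2$, and $(n-j)/(2n-1)\le1/2$ for $j\ge1$. It
follows that
\[
G(0)\le\frac{13}9,\qquad
G(j)\le\frac1{j+1}+\frac1{2(j+1)(j+2)}\quad(j\ge1).
\]
On $[0,1]$ this gives
$(x+0.45)G(x)\le(x+0.45)(\frac{13}9-\frac{31}{36}x)<0.98$. For an integer
$t\ge2$ it gives
\[
G(t-1)\le\frac1t+\frac1{2t^2},\qquad
G(t)\le\frac1{t+1}+\frac1{2(t+1)(t+2)}\le\frac1t-\frac1{2t^2},
\]
where the last inequality reduces to $t\ge2$. So on $[t-1,t]$ the function
$G$ lies below the tangent to the convex function $1/(x+\frac12)$ at the
midpoint. This proves the claim.

The sine series of $v$ gives, for every real $x>0$,
\[
\E(x-\cR)^+=\frac{8x}{\pi^2}\sum_{l\ \mathrm{odd}}\frac1{l^2}\,
e^{-l^2\pi^2/2x^2}.
\]
Integrating this against $2x^{-3}dx$ produces $\E(1/\cR)$, and we find
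\[
\alpha:=\E\frac1\rho=\frac{28\,\zeta(3)}{\pi^3},\qquad1.0855<\alpha<1.0856 .
\]
As $1/(R+0.45)$ is a concave function of $1/R$, Jensen's inequality gives
\[
\E\frac1C\le\frac1{r/\alpha+0.45}\le\frac{\alpha}{r+0.48}.
\]
Let $n_k=2^{-k}N_k$ be the average of the column counts $C_j$. The
inequality between the arithmetic and geometric means gives
$n_k^{-2^k}\le\prod_jC_j^{-1}$. The increments in each column are
independent of the curve to its left. Conditioning successively on the
columns, we obtain
\begin{equation}
\label{coarse}
\|1/n_k\|_{2^k}\le\frac{\alpha}{r_k+0.48}.
\end{equation}

\textit{(iii) The fine counts.} Write $n_k=r_k\bar\rho+\bar\theta$. Here
$\bar\rho$ is the average of $2^k$ independent copies $\rho_j$ of $\rho$,
and $\bar\theta$ is the average of $\theta_j=C_j-R_j\in[0,2]$. Let
$\nu=2^{k-1}$. From $x\le e^{x-1}$ we get
\begin{equation}
\label{products}
\bar\rho^{\,\nu}\le\prod_je^{(\rho_j-1)/2},\qquad
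\big(\tfrac23\bar\theta\big)^\nu\le\prod_je^{\theta_j/3-1/2}.
\end{equation}
By (\ref{moments}), the second, third and fourth moments of $\rho$ are
$\frac\pi2\ln2$, $\pi^3/24$ and $9\pi^2\zeta(3)/64$. The $j$th term of the
power series of $\E e^{\rho/2}$ is at most $t_j=4\mu_j/[(4\mu_1)^jj!]$.
Here $t_5=\pi^2/15360$, and $t_{j+1}<t_j/7$ for $j\ge5$, because
$\mu_{j+1}^2\le\mu_j\mu_{j+2}=(j+1)\mu_j^2$. Hence
\[
\E e^{\rho/2}\le1+0.5+0.13610+0.02692+0.00435+0.00075=1.66812 .
\]
With $A=1.0237>1.66812^2/e$, the first part of (\ref{products}) gives
$\|\bar\rho\|_\nu\le A$.

By the reflection principle, $\E C=1+\sum_{i\in\mathbb Z}F(i-\phi)$, where
$F(z)=\PP(s\xi>|z|)$ and $\int F=r$. The error of the midpoint rule,
$\int F-\sum_iF(i-\phi)$, is the integral of $F''$ against a kernel with
values in $[0,\frac18]$. The only negative part of $F''$ is an atom of mass
$-2\mu_1/s$ at zero. Therefore
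\[
\E(C-R)\le1+\frac{\mu_1}{4s}=1+\frac1{\pi r},
\]
which is below $1.3$ when $r\ge1.1$. Hoeffding's lemma \cite{Hoeffding}
states that $\E e^{t\theta}\le e^{t\E\theta+t^2/2}$ for $\theta\in[0,2]$.
Since $\frac{1.3}3+\frac1{18}<\frac12$, each factor in the second part of
(\ref{products}) then has conditional mean at most one. By Minkowski's
inequality,
\begin{equation}
\label{fine}
\|n_k\|_{2^{k-1}}\le
\begin{cases}
Ar_k+2&\text{always},\\
Ar_k+\frac32&\text{if }r_k\ge1.1 .
\end{cases}
\end{equation}
The first line holds for an arbitrary $u$, as it uses only (\ref{CR}).

\textit{(iv) The slope.} By (\ref{fit}),
\[
Q:=2^{10(\hat d_0-3/2)}=\frac{n_{K+4}^2\,n_{K+3}}{32\,n_K^2\,n_{K+1}} .
\]
We apply H\"older's inequality with the norms in (\ref{coarse}) and
(\ref{fine}). It bounds $\|Q\|_p$ for
\[
\frac1p=\frac2{2^K}+\frac1{2^{K+1}}+\frac1{2^{K+2}}+\frac2{2^{K+3}}
=\frac3{2^K}.
\]
Let $r=r_K$. If $r\le0.4$, we use only $n_K,n_{K+1}\ge1$ and the first line
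of (\ref{fine}). For arbitrary $u$ this gives
$\|Q\|_p\le3.64^2\times3.16/32<1.31$. If $r>0.4$, then $r_{K+3}>1.1$ and
\[
\|Q\|_p\le(\alpha A)^3\,
\frac{(4r+1.5)^2(2\sqrt2\,r+1.5)}{32\,(r+0.48)^2(\sqrt2\,r+0.48)}
\le(\alpha A)^3\,
\frac{r^3+1.281r^2+0.539r+0.075}{r^3+1.299r^2+0.555r+0.078}.
\]
The last fraction is below one, and $(\alpha A)^3<1.373<2^{0.46}$. In both
cases $\E Q^p\le2^{0.46p}$, which is (\ref{main}). Independence and Markov's
inequality give (\ref{tail}). \hfill$\square$

\medskip
The two finest divisions have positive weights in the fit. If digitization
erases some of their occupied boxes, $\hat d_0$ decreases and the theorem
remains valid.

\section{The Renyi Exponents}

We now determine the actual size of the errors for fine divisions and all
$q\ge0$. Let $L(z)$ be the local time (occupation density) of $W$ on
$[0,1]$. Put $f_q(\ell)=\ell^q$ for $q\ne0,1$, $f_1(\ell)=-\ell\ln\ell$, and
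let $f_0$ be the indicator of $\ell>0$. Define
\[
\Phi_q(W)=\int f_q(L(z))\,dz\quad(q>0),\qquad\Phi_0(W)=\cR ,
\]
together with $c_q=(1-q)\E\Phi_q$ for $q\ne1$ and $c_1=1$. With the rescaled
pieces $W_{ij}(t)=2^{i/2}[W(2^{-i}(j+t))-W(2^{-i}j)]$, let
\begin{equation}
\label{V}
V_q=\frac1{c_q\ln2}\sum_{i=0}^Jw_i\,2^{-i}\sum_{j=0}^{2^i-1}\Phi_q(W_{ij}),
\qquad
\gamma_J=-\frac1{\ln2}\sum_{i=0}^Jw_i2^{-i/2}>0 .
\end{equation}
For the 5-point fit $\gamma_4\approx0.267$.

\medskip
\noindent\textbf{Theorem 3.} \textit{In the model (\ref{model}), let $u$ be
uniform on $[0,1]$ and independent of $W$. Fix $J\ge1$ and finitely many
$q\ge0$. As $K\to\infty$, the variables $2^{K/2}(\hat d_q-\frac32)$ converge
jointly in law to a Gaussian vector with the covariances
$\mathrm{Cov}(V_q,V_{q'})$ and the means $-\gamma_J\beta_q/\sigma$, where}
\begin{equation}
\label{beta}
\beta_0=\sqrt{\frac\pi8},\qquad
\beta_q=\frac{\mu_{q+2}}{3\mu_{q+1}}
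=\frac{\sqrt2}{3}\,
\frac{\Gamma\big(\frac{q+3}2\big)}{\Gamma\big(\frac{q+2}2\big)}\quad(q>0).
\end{equation}
\textit{The variance of $V_0$ is positive. The limit is unchanged if a fixed
trend with a square integrable derivative is added to $y$.}

\medskip
\noindent\textit{Proof.} \textit{(i) Reduction to columns.} Rescale a column
so that it contains a standard Brownian motion on $[0,1]$. Its rows then have
height $\delta=1/s_k$, and we may assume $\delta\le1$. Let $\tau_l$ be the
time spent in the $l$th row and $Z=\delta\sum_lf_q(\tau_l/\delta)$. The
corresponding box has weight $2^{-k}\tau_l$. Denoting averages over columns
by a bar, we have exactly
\begin{equation}
\label{YZ}
\ln Y_q(k)=\ln(\sigma2^{3k/2})+
\begin{cases}(1-q)^{-1}\ln\bar Z,&q\ne1,\\ \bar Z,&q=1.\end{cases}
\end{equation}
The ratio $\tau_l/\delta$ is the average over a row of $L$, which is
continuous and compactly supported. Hence $Z\to\Phi_q$ as $\delta\to0$,
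uniformly in the phase; for $q=0$ this follows from (\ref{CR}). Moreover,
$|Z|\le(\cR+2)(1+\max L^{q+1})$, and $\max L$ has moments of all orders
\cite{RY}. Thus $\varepsilon=Z-\Phi_q$ satisfies $\E\varepsilon^2\to0$.

\textit{(ii) Occupation of one row.} We show next that
\begin{equation}
\label{mean}
\E\varepsilon=c_q\beta_q\delta+o(\delta).
\end{equation}
For $q=0$, Proposition 1 gives $\E\varepsilon=\delta$, as required. Let
$q>0$, and let $\tau(z)$ be the time spent in $[0,\delta]$ by $z+W$ up to
time one. The phase is uniform, so
\begin{equation}
\label{layer}
\E Z=\int_0^\infty f_q'(\ell)I(\ell)\,d\ell,\qquad
I(\ell)=\int\PP\big(\tau(z)>\delta\ell\big)\,dz .
\end{equation}

We use the classical decomposition of a Brownian path into its parts inside
and outside a strip \cite{RY}. By Tanaka's formula, the projection of $z+W$
onto the strip and its distance from the strip are driven by orthogonal
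martingales, and they have the same total reflection term. By Knight's
theorem these martingales become independent Brownian motions when timed by
the inside and outside clocks, respectively.

In the inside clock the projection is a Brownian motion $X$ reflected in
$[0,\delta]$. Let $B$ be its driving motion, and let $\Lambda$ be the sum of
its two reflection terms at time $a=\delta\ell$. When the inside clock shows
$a$, the outside clock shows the first passage time of an independent
Brownian motion to the level $b=\mathrm{dist}(z,[0,\delta])+\Lambda$. That
time has the law of $b^2/\xi^2$. Consequently
$\PP(\tau(z)>a)=\PP(c\xi>b)$, where $c=\sqrt{(1-\delta\ell)^+}$. Integration
over $z$ gives
\begin{equation}
\label{I}
I(\ell)=2\,\E_0(c\xi-\Lambda)^++\int_0^\delta\PP_z(c\xi>\Lambda)\,dz ,
\end{equation}
where the subscript is the starting point of $X$.

\textit{(iii) Expansion in $\delta$.} It\^o's formula for $X(\delta-X)$
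gives $\Lambda=\ell+D$, with
\[
D=\frac{X_a(\delta-X_a)-X_0(\delta-X_0)}{\delta}
-\int_0^a\Big(1-\frac{2X}\delta\Big)dB .
\]
The first term is at most $\delta/4$ in absolute value. The second is a
martingale with quadratic variation at most $\delta\ell$. Thus
$\|D\|_4\le\mathrm{const}\,(\delta+\sqrt{\delta\ell})$.

After rescaling time by $\delta^2$, the process $X/\delta$ is a reflected
Brownian motion on $[0,1]$, run for the time $\ell/\delta$. For fixed
$\ell>0$ this time tends to infinity, and the law of $X/\delta$ tends to the
uniform one. As $\int_0^1t(1-t)\,dt=\frac16$ and
$\int_0^1(1-2t)^2dt=\frac13$, we get
\[
\E_0D=\delta/6+o(\delta),\qquad\E_0D^2=\delta\ell/3+o(\delta).
\]

For $x\ge0$, let $g(x)$ be the density of $\xi$, $P(x)=\PP(\xi>x)$ and
$\Psi(x)=\E(\xi-x)^+$. Then $\Psi'=-P$ and $\Psi''=g$. Since
$\int_x^\infty tg(t)\,dt=g(x)$, we also have
\[
\E(c\xi-x)^+=\Psi(x)-\int_c^1g(x/t)\,dt .
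\]
By Taylor's formula, the first term of (\ref{I}) equals
$2\Psi-\frac13\delta P+\frac13\delta\ell g-\delta\ell g+o(\delta)$, with all
functions taken at $\ell$. The second term equals $\delta P+o(\delta)$.
Therefore
\begin{equation}
\label{Iexp}
I(\ell)=2\Psi(\ell)+\tfrac23\,\delta\,[P(\ell)-\ell g(\ell)]+o(\delta).
\end{equation}

To integrate this over $\ell$, we note that the same formulas give
\[
|I-2\Psi|\le\tfrac12\delta P(\ell)+\E_0\big[D^2g(\min(\ell,\Lambda))\big]
+2\delta\ell\,\E_0g(\Lambda)+\delta\sup_z\E_zP(\Lambda).
\]
For $\ell\ge1$ the exponential martingale inequality yields
$\PP_z(\Lambda<\ell/2)\le e^{-\ell/32}$. Together with the Schwarz inequality
for the second term, this shows that
$|I-2\Psi|\le\mathrm{const}\,\delta(1+\ell)e^{-\ell/64}$ for all $\ell>0$.
Dominated convergence in (\ref{layer}) now gives
\[
\E Z=2\int_0^\infty f_q'\Psi\,d\ell
+\tfrac23\,\delta\,\E\big[f_q(\xi)-\xi f_q'(\xi)\big]+o(\delta).
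\]
By step (i), the first term is $\E\Phi_q$. For $q\ne1$ it equals
$2\mu_{q+1}/(q+1)$, and the second term is $\frac23(1-q)\mu_q\delta$. For
$q=1$ the second term is $\frac23\mu_1\delta$. In both cases we obtain
(\ref{mean}) with the constants (\ref{beta}).

\textit{(iv) Fluctuations.} Consider two columns that are not adjacent.
Given the curve up to the end of the first, the phase of the second is a
normal variable of variance at least $s_k^2$, taken modulo one. Its density
differs from one by at most $\eta=2\sum_{l\ge1}e^{-2\pi^2l^2s_k^2}$. The
covariance of the two errors $\varepsilon$ is thus at most
$\eta\,\E\varepsilon^2$, and
\[
\mathrm{Var}\,\bar\varepsilon\le(3\cdot2^{-k}+\eta)\,\E\varepsilon^2=o(2^{-k}).
\]
Hence $\bar Z=\bar\Phi_q+c_q\beta_q\delta+o(2^{-k/2})$ in probability. Here
$\bar\Phi_q$ is an average of $2^k$ independent variables of finite variance.
Linearizing (\ref{YZ}) and inserting it into (\ref{fit}), we find
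\[
2^{K/2}\Big(\hat d_q-\frac32\Big)
=-\frac{\gamma_J\beta_q}\sigma+2^{-K/2}\sum_{j=1}^{2^K}V_q^{(j)}+o(1)
\]
in probability. The variables $V_q^{(j)}$ are independent copies of
(\ref{V}), one for each column of the $K$th division. They have mean zero
because $\sum w_i=0$. The central limit theorem gives the stated law.

The functional $V_0$ is continuous in the uniform norm. It vanishes on the
zero path and not on the path $W(t)=t$. The Wiener measure has full support,
so $\mathrm{Var}\,V_0>0$.

Finally, $V_q$ is even under $W\to-W$, so it is uncorrelated with $W(1)$. By
the multivariate central limit theorem, the sum above is asymptotically
independent of $u$ and of the values of $W$ at any finite set of dyadic
points. Any probability density with respect to the law of $(u,W)$ can be
approximated in $L^1$ by bounded continuous functions of such values. The
limit is therefore the same under every such density. By the Cameron--Martin
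theorem, this covers the addition of a trend. \hfill$\square$

\section{Numerical Results}

The entries of Table~\ref{tab:data} add up to $31.73$, so their mean is
$1.5865$. Allowing for the worst possible rounding, $\bar d\ge1.5815$. For
$K=3$ and $M=20$, Theorem 2 gives
\begin{equation}
\label{pvalue}
\PP(\bar d\ge1.5815)\le2^{-\frac{80}3\times20\times0.0355}<2\times10^{-6}.
\end{equation}
We draw the following conclusions.

\textit{(A)} The sagittal exponents are too large for the model
(\ref{model}), whatever the twenty diffusion constants are.
Ref.~\cite{GS} reports twelve series of exponents (two types of suture, two
fits and three values of $q$). After allowing for the choice of one of them,
the level is still below $2.4\times10^{-5}$.

\textit{(B)} If every exponent were too high by a systematic error of
$0.02$, the bound (\ref{pvalue}) would remain below $0.004$. The numbering of
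divisions in Ref.~\cite{GS} could also be read as $K=2$, although the side
$1/8$ is stated there explicitly. The bound would then be $0.0015$.

\textit{(C)} Ref.~\cite{GS} does not say how the origin of the grid was
chosen. If it was fitted to the curve, \textit{e.g.}, placed at its lowest
point, then (\ref{pvalue}) is proved only for $r_3\le0.4$. This includes all
$\sigma\le0.088$, \textit{i.e.}, Brownian curves whose mean transverse
extent is up to $14$~mm per $100$~mm of length.

\textit{(D)} The mean 6-point value, $1.51$, does not restore the agreement.
In the model the local slope (\ref{barrier}) grows with $k$, so the sixth
point raises the fit to the mean counts. In the data it lowers the fit by at
least $0.06$ for each of the twenty sutures. The value $1.51$ thus combines a
steep part of the log--log plot with a much flatter one.

\textit{(E)} For the coronal sutures the mean 5-point exponent is $1.47$, and
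our bound gives no verdict. Also, by Proposition 1, a value such as $1.29$
\cite{Yu} is not in itself evidence against a random walk.

\textit{(F)} Equation (\ref{beta}) gives $\beta_0=\beta_2=0.627$,
$\beta_1=0.532$ and $\beta_4=0.783$. A Brownian curve therefore appears
weakly multifractal at finite resolution. The first equality is exact, so the
leading bias cancels in $\hat d_0-\hat d_2$ for every $\sigma$. This makes
that difference a better check of monofractality than
$\hat d_0-\hat d_1$ or $\hat d_2-\hat d_4$.

\section{Summary and Conclusions}

We have obtained an explicit error bound for the 5-point box counting fit to
a Brownian curve, valid at finite resolution and for every diffusion
constant. It turns the comparison of a measured exponent with $3/2$ into a
rigorous test. Under the stated condition on the grid, the sagittal data of
Ref.~\cite{GS} fail this test. The disagreement lies in their mean value,
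which had been the main argument for the model.

We have also found the joint limit law of the fitted Renyi exponents and
their bias in closed form. Both the bias and the scatter of $\hat d_0$ are of
order $2^{-K/2}$. They are set by the number of columns in the coarsest
fitted division and persist for an infinitely fine image. They cannot be
inferred from the number of pixels.

The test concerns a Brownian graph with constant diffusion along each suture
and no tilt. For the other walks of Proposition 1 we have bounded only the
mean counts. Curves with overhangs, and interfaces with a restoring force,
are not excluded. They are natural candidates for future models of the
sagittal suture.

\begin{thebibliography}{99}

\bibitem{GS} A. Z. G\'orski and J. Skrzat, \textit{On application of fractal
analysis to cranial sutures}, arXiv:nlin/0412045 (2004); see also J. Anat.
\textbf{208}, 353 (2006).

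\bibitem{Yu} J. C. Yu, R. L. Wright, M. A. Williamson, J. P. Braselton, and
M. L. Abell, Cleft Palate Craniofac. J. \textbf{40}, 409 (2003).

\bibitem{Miura} T. Miura \textit{et al.}, J. Anat. \textbf{215}, 642 (2009).

\bibitem{Naroda} Y. Naroda \textit{et al.}, \textit{Noise-induced scaling in
skull suture interdigitation}, PLoS ONE \textbf{15}, e0235802 (2020).

\bibitem{HW} P. Hall and A. Wood, Biometrika \textbf{80}, 246 (1993).

\bibitem{GSP} T. Gneiting, H. \v{S}ev\v{c}\'{\i}kov\'a, and D. B. Percival,
Statist. Sci. \textbf{27}, 247 (2012).

\bibitem{GDMP} A. Z. G\'orski, S. Dro\.zd\.z, A. Mokrzycka, and J. Pawlik,
Acta Phys. Pol. A \textbf{121}, B-28 (2012).

\bibitem{KJ} B. A. Koo and E. Ju, \textit{Finite-size occupancy scaling of
apparent fractal dimensions in stochastic trajectories}, arXiv:2605.27925
(2026).

\bibitem{Feller} W. Feller, Ann. Math. Statist. \textbf{22}, 427 (1951);
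M. Parkinson, J. Business \textbf{53}, 61 (1980).

\bibitem{Dubuc} B. Dubuc, J. F. Quiniou, C. Roques-Carmes, C. Tricot, and
S. W. Zucker, Phys. Rev. A \textbf{39}, 1500 (1989).

\bibitem{Kac} M. Kac, Duke Math. J. \textbf{21}, 501 (1954).

\bibitem{Klass} M. J. Klass, Ann. Probab. \textbf{17}, 1243 (1989).

\bibitem{AT} R. J. Adler and J. E. Taylor, \textit{Random Fields and
Geometry} (Springer, New York, 2007), Chap.~2.

\bibitem{Hoeffding} W. Hoeffding, J. Amer. Statist. Assoc. \textbf{58}, 13
(1963).

\bibitem{RY} D. Revuz and M. Yor, \textit{Continuous Martingales and Brownian
Motion}, 3rd ed. (Springer, Berlin, 1999), Chaps.~V, VI and XI.

\end{thebibliography}

\end{document}
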